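# A Scaling Law for Simultaneous Stellar Modeling Uncertainties at the Tip of the Red Giant Branch and a Stronger Bound on the Axion-Electron Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We show how to vary the stellar input physics simultaneously with the axion-electron coupling $\alpha_{26}=10^{26}g_{ae}^2/4\pi$ without computing a grid of models. The equations of stellar evolution are exactly invariant under a joint rescaling of the opacities, all energy rates, the mixing length and time. This gives a sum rule for the sensitivities of the tip of the red giant branch (TRGB), which decides between conflicting published error budgets. Given the signs of the large sensitivities and bounds on the small ones, it also yields limits that hold for arbitrary covariances among nine inputs. At 95% confidence these are $\alpha_{26}<0.33$–$0.50$ in the I band, compared with $0.57$–$1.58$ from emulator-based analyses, and $\alpha_{26}<0.14$ from bolometric magnitudes. We then combine the latest globular cluster TRGB measurement with white dwarf cooling in 47 Tucanae. Modeling both likelihoods as Gaussian in $g_{ae}^2$, we obtain $g_{ae}<5.8\times10^{-14}$ ($\alpha_{26}<0.027$, 95% credibility). The strongest previous limit is $g_{ae}<6.4\times10^{-14}$ ($\alpha_{26}<0.033$).

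## 1. Introduction

Stars test weakly coupled particles through the energy those particles remove. Axions coupled to electrons cool the degenerate core of a red giant, postpone helium ignition, and brighten the TRGB [1]. This effect has been used to bound $g_{ae}$ with I band magnitudes $M_I$ [2] and with bolometric magnitudes $M_{\rm bol}$ [3, 4]. We consider freely escaping axions with $m_a\lesssim1$ keV and write $g_{13}=g_{ae}/10^{-13}$, so that $g_{13}^2=4\pi\alpha_{26}$.

Dennis and Sakstein [5] questioned the practice of estimating theoretical errors one parameter at a time. Using emulators to vary mass, composition and $\alpha_{26}$ together, they found $\alpha_{26}<0.75$ and $\alpha_{26}<1.58$ for two choices of mixing length and mass loss. They attributed the difference to covariances between stellar and axion physics. They estimated that a grid which also varied the input physics would need 2.6 billion CPU hours. Simultaneous variations of the input physics have been computed without axions [6, 7].

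The strongest current limit is $g_{13}<0.64$, obtained by Gontcharov et al. [8] from 24 globular clusters with a power-constrained profile likelihood. White dwarf cooling in 47 Tucanae gives $g_{13}\le0.81$ [9]. The bound $\alpha_{26}<0.02$ quoted in [5] from [4] no longer stands: a corrected treatment of shared errors has revised it to $g_{13}<1.3$.

In this work we replace the grid by an exact symmetry. Its closest antecedents are the homology relations for shell-burning stars [10], which assume power-law rates and opacities. The symmetry used here needs no such assumption and includes the evolving core and the convective envelope. Table 1 lists the resulting limits. We have run no stellar models, and all numbers follow from published values and the formulae below.

| Data | Analysis | Previous limit on $\alpha_{26}$ | This work |
|---|---|---|---|
| LMC (Y19), $M_I=-3.958\pm0.046$ | worst case | 0.57, 1.55 [5] | 0.33 |
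| LMC (F20), $M_I=-4.047\pm0.045$ | worst case | 0.75, 1.58 [5] | 0.50 |
| NGC 4258, $M_I=-4.027\pm0.055$ | worst case | 0.71, 1.56 [5] | 0.47 |
| $\omega$ Cen, $M_I=-4.037\pm0.045$ | worst case | 0.74, 1.57 [5] | 0.48 |
| 24 clusters, $M_{\rm bol}$ | worst case | — | 0.14 |
| 24 clusters and 47 Tuc white dwarfs | Bayesian | 0.033 (clusters only) [8] | **0.027** |

*Table 1. Upper limits at 95%. The $M_I$ calibrations are those compiled in [2, 5], at $V-I=1.8$. Paired values refer to the two benchmarks of [5]. Worst-case limits hold at every point of the parameter range in Section 3.*

This paper is organized as follows. Section 2 derives the symmetry and tests it against published models. Section 3 bounds the effect of simultaneous variation. Section 4 sets out the statistical analysis, Section 5 gives the results, and Section 6 concludes. The appendices contain a lemma and the quadrature used for the combined limit.

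## 2. Theoretical Tip of the Red Giant Branch Models

### 2.1 Stellar Structure Equations and Input Physics

We use the standard quasi-static equations [11] in mass coordinate $m$ and time $t$. Each uncertain input carries a constant multiplier $\theta_j$, equal to one in the fiducial model. The equation of state, opacities and rates are arbitrary functions of density, temperature and composition.

**Structure:**
$$\partial_m r=\frac1{4\pi r^2\rho},\qquad \partial_mP=-\frac{Gm}{4\pi r^4},\qquad \partial_m\ln T=\nabla\,\partial_m\ln P. \tag{1}$$

**Energy:** The local luminosity $l$ obeys
$$\partial_m l=\theta_H\epsilon_H+\theta_{3\alpha}\epsilon_{3\alpha}-\theta_\nu\epsilon_\nu-\alpha_{26}Q_a-\partial_te-P\,\partial_t\rho^{-1}. \tag{2}$$
The first four terms describe hydrogen burning, helium burning, thermal neutrinos and axions, and $e$ is the specific internal energy.

**Opacity:** Radiation and conduction combine as $\kappa^{-1}=\theta_r\kappa_r^{-1}+\theta_c\kappa_c^{-1}$. In stable layers $\nabla$ equals
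$$\nabla_{\rm rad}=\frac{3\kappa lP}{64\pi\sigma_{\rm SB}GmT^4}. \tag{3}$$

**Convection:** In mixing length theory, $\nabla$ is a function of $\nabla_{\rm rad}$, $\nabla_{\rm ad}$ and
$$U=\frac{12\sigma_{\rm SB}T^3}{c_P\rho^2\kappa\,\alpha_{\rm MLT}^2H_P^2}\sqrt{\frac{8H_P}{g\chi}}. \tag{4}$$
Here $g$ is the local gravity, $H_P$ the pressure scale height, and $\chi=-(\partial\ln\rho/\partial\ln T)_P$. We write $\alpha_{\rm MLT}^2=\theta_\ell\,\alpha_{\rm MLT,0}^2$. Convective zones are mixed instantaneously.

**Composition:** Apart from this mixing, burning and element diffusion give
$$\partial_tX_i=\theta_HR_i^H+\theta_{3\alpha}R_i^{3\alpha}+\theta_D\mathcal D_i. \tag{5}$$

**Atmosphere:** At the surface $m=M$, with radius $R$ and luminosity $L$,
$$\kappa P_{\rm gas}=\frac{\tau_0\,g}{\theta_A},\qquad T^4=\frac{3(\tau_0+q_0)L}{16\pi\sigma_{\rm SB}R^2\,\theta_A}. \tag{6}$$
The Eddington atmosphere has $\tau_0=q_0=2/3$.

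**Mass loss:** We use the Reimers law, $\dot M\propto-\eta LR/M$.

Let $\theta=(\theta_r,\theta_c,\theta_H,\theta_{3\alpha},\theta_\nu,\theta_D,\theta_\ell,\theta_A)$. Let $L_{\rm tip}$ be the largest surface luminosity on the red giant branch before the helium flash.

### 2.2 The Scaling Law

**Theorem 1.** *Fix the initial stellar model and $\eta$. For every $\lambda>0$,*
$$L_{\rm tip}(\lambda\theta,\lambda\alpha_{26})=\lambda\,L_{\rm tip}(\theta,\alpha_{26}). \tag{7}$$
*The core mass and stellar radius at the tip are unchanged, and the age is divided by $\lambda$.*

*Proof.* Take a solution with parameters $(\theta,\alpha_{26})$. Define a new history by evaluating $r$, $P$, $T$, $X_i$ and $M$ at time $\lambda t$, and by setting $\tilde l(m,t)=\lambda\,l(m,\lambda t)$. We check that it solves the equations with parameters $(\lambda\theta,\lambda\alpha_{26})$.

Every time derivative gains a factor $\lambda$. Hence every term in (2), in (5) and in the Reimers law gains the same factor.

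The new opacity is $\kappa/\lambda$, so $\kappa l$ and $\kappa\alpha_{\rm MLT}^2$ are unchanged. By (3) and (4), so are $\nabla_{\rm rad}$ and $U$. The convective boundaries and $\nabla$ are therefore unchanged, and (1) holds.

Both sides of the first condition in (6) are divided by $\lambda$. The second condition is unchanged because $L/\theta_A$ is.

The new star thus passes through the same sequence of structures, $\lambda$ times faster and $\lambda$ times brighter. ∎

Define $s_j=\partial\ln L_{\rm tip}/\partial\ln\theta_j$ and $s_a=\partial\ln L_{\rm tip}/\partial\ln\alpha_{26}$. Differentiating (7) at $\lambda=1$ gives
$$s_r+s_c+s_H+s_{3\alpha}+s_\nu+s_D+s_\ell+s_A=1-s_a. \tag{8}$$
This sum rule holds at every point of parameter space. Axion cooling has $s_a>0$, so it lowers the summed sensitivity to the stellar inputs.

The axion response $\mathcal R=\partial\ln L_{\rm tip}/\partial\alpha_{26}$ satisfies
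$$\mathcal R(\lambda\theta,\lambda\alpha_{26})=\lambda^{-1}\mathcal R(\theta,\alpha_{26}). \tag{9}$$
This fixes the covariance between axion and stellar physics along the common direction. A common 5% shift that dims the tip raises the response by 5%.

### 2.3 Comparison with Published Models

The importance of radiative opacity is disputed. Refs. [3, 12] find it negligible, whereas Refs. [6, 7] find that it dominates the error. Equation (8) with $s_a=0$ provides a test.

Table 2 converts the published variations to sensitivities. A half-width of $x$ dex for an input range $1\pm f$ gives $|s|=2x/\log_{10}[(1+f)/(1-f)]$. Ref. [3] quotes full widths without signs, so we take the signs from [7].

| Input | Range | Half-width [7] (dex) | $s_j$ | Full width [3] (mag) | $s_j$ |
|---|---|---|---|---|---|
| Radiative opacity | ±5% | 0.010–0.015 | 0.46–0.69 | <0.001 | <0.01 |
| Conduction | ±5% | 0.003–0.004 | 0.14–0.18 | 0.049 | 0.45 |
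| $^{14}{\rm N}(p,\gamma)$ | ±10% | 0.002–0.003 | 0.05–0.07 | 0.016 | 0.07 |
| Triple-$\alpha$ | ±20% | 0.005–0.007 | −(0.06–0.08) | 0.033 | −0.07 |
| Neutrinos | ±5% | from [3] | 0.24 | 0.026 | 0.24 |
| **Sum** | | | **0.81–1.12** | | **0.69–0.70** |

*Table 2. Sensitivities without axions. The $^{14}{\rm N}(p,\gamma)$ bottleneck represents hydrogen burning, since the pp reactions have a negligible effect [7].*

The remaining terms are small. Ref. [3] finds at most 0.025 mag from switching on diffusion. It finds less than 0.001 mag from varying the boundary condition, or $\alpha_{\rm MLT}$ between 1.62 and 2.02. Together these contribute at most about 0.04 to the sum.

The sensitivities of [7] are consistent with the sum rule. Those of [3] fall short by about 0.3, so they cannot describe a rescaling of each input throughout the star. The sum rule requires $s_r+s_c\simeq0.75$, which supports the large opacity effect found in [6, 7].

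### 2.4 Fiducial Axion Response

For $Z=0.001$, Table 1 of [3] gives the following brightening $\delta M$ of the tip.

| $g_{13}$ | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 4 | 6 |
|---|---|---|---|---|---|---|---|---|
| Ref. [3] | 0.024 | 0.072 | 0.148 | 0.237 | 0.328 | 0.419 | 0.585 | 0.870 |
| Eq. (10) | 0.019 | 0.072 | 0.148 | 0.236 | 0.327 | 0.418 | 0.589 | 0.874 |

The last row is the fit
$$\delta M=\log_{10}(1+0.18\,g_{13}^2)=\log_{10}(1+2.26\,\alpha_{26}), \tag{10}$$
which is accurate to 0.005 mag. At $g_{13}=1$, the tabulated brightening ranges from 0.084 mag at $Z=10^{-4}$ to 0.062 mag at $Z=0.006$.

## 3. Simultaneous Variation

We allow any combination of the nine inputs in the range
$$\theta_r,\theta_c,\theta_\nu\ge0.95,\quad\theta_H\ge0.90,\quad\theta_{3\alpha}\le1.44,$$
$$0.85\le\theta_D\le1.15,\quad0.75\le\theta_\ell,\theta_A\le1.25,\quad0\le\eta\le0.5. \tag{11}$$
The triple-$\alpha$ range compounds 20% in the rate with 20% in its screening. The range contains both benchmarks of [5].

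We need one input from numerical stellar models.

**Assumption S.** On the parameter paths used below, helium ignites on the red giant branch and
$$s_r,s_c,s_\nu\ge0,\quad0\le s_H\le0.1,\quad-0.1\le s_{3\alpha}\le0,$$
$$|s_D|\le0.03,\quad|s_\ell|,|s_A|\le0.01,\quad|\partial M_{\rm bol}/\partial\eta|\le0.04 .$$

These inequalities cover the values in Section 2.3 and the 0.014 mag change found in [3] for $0.1\le\eta\le0.5$. We assume that they persist with axions present. For the three large sensitivities only the sign is assumed, and we do not assume linearity or independence.

**Theorem 2.** *Under Assumption S, every model in the range (11) satisfies*
$$M_{\rm bol}(\theta,\eta,\alpha_{26})\le M_{\rm bol}^{\rm fid}-\delta M(\alpha_{26}/0.95)+\Xi,\qquad\Xi=0.14, \tag{12}$$
*where $M_{\rm bol}^{\rm fid}$ is the fiducial tip magnitude without axions.*

*Proof.* We combine homogeneity with monotonicity, as in [13]. Put $\lambda=0.95$. By Theorem 1,
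$$M_{\rm bol}(\theta,\eta,\alpha_{26})=M_{\rm bol}(\theta/\lambda,\eta,\alpha_{26}/\lambda)+0.056 .$$

Now hold the coupling at $\alpha_{26}/\lambda$ and return each input to its fiducial value in turn. The multipliers $\theta_r/\lambda$, $\theta_c/\lambda$ and $\theta_\nu/\lambda$ are at least one, so resetting them cannot brighten the tip. The same is true of $\theta_H/\lambda$ if it exceeds one, and of $\theta_{3\alpha}/\lambda$ if it is below one.

Resetting any other multiplier brightens the tip by at most $2.5\max|s_j|\,|\log_{10}(\theta_j/\lambda)|$. This is at most 0.006 mag for $\theta_H$, 0.045 for $\theta_{3\alpha}$, 0.006 for $\theta_D$, and 0.003 each for $\theta_\ell$ and $\theta_A$. Resetting $\eta$ contributes at most 0.020.

The path ends at the fiducial model with coupling $\alpha_{26}/\lambda$. The allowances, including the initial 0.056, add to 0.139. ∎

Under Assumption S, the two benchmarks of [5] differ by at most 0.005 mag in $M_{\rm bol}$. A larger physical difference in $M_I$ must enter through the model effective temperature in the bolometric correction. This dependence is removed by the standard practice of evaluating the correction at the observed color [2, 3].

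## 4. Statistical Analysis

### 4.1 Worst-Case Limit

Let $\Delta$ be the observed tip magnitude minus the fiducial prediction, with Gaussian error $\sigma$. By (12), the expectation of $\Delta$ is at most $\Xi-\delta M(\alpha_{26}/0.95)$. With (10), it follows that
$$\alpha_{26}<\frac{0.95}{2.26}\left(10^{\,\Xi-\Delta+1.645\sigma}-1\right) \tag{13}$$
has at least 95% coverage at every point of (11). It therefore holds for any joint distribution of the inputs on that range.

**Bolometric data:** Ref. [8] finds the observed tip fainter than predicted by $\Delta=0.078^{+0.036}_{-0.037}$ mag. We take $\sigma=0.037$. This already includes theoretical errors, so using it together with $\Xi$ is conservative.

**I band data:** At fixed observed color, $M_I$ and $M_{\rm bol}$ shift equally. The fiducial prediction at $V-I=1.8$ is $M_I=-4.08$ [2, 14]. We add to each calibration error, in quadrature, the 0.1 mag bolometric correction error reported in [5]. We also raise $\Xi$ to 0.19 to allow for the mass and composition ranges of [5]. Metallicity accounts for about 0.03 mag of this allowance [3].

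### 4.2 Priors and Likelihood for the Combined Limit

For the strongest limit we treat the theoretical errors probabilistically, as in [8]. We use a prior uniform in $g_{13}\ge0$. In this subsection and the appendices, $x=g_{13}$.

**Red giants:** For a response $\delta M=kx^2$, the likelihood is
$$\mathcal T(x)\propto\exp\left[-\frac{(\Delta+kx^2)^2}{2\sigma^2}\right],\qquad\Delta=0.078,\quad\sigma=0.037. \tag{14}$$
We adopt $k=0.062$, the smallest response tabulated in [3]. The slope $d\,\delta M/dx^2$ of (10) exceeds this for $x<1.2$, beyond which the posterior is negligible. A steeper response multiplies the posterior by a decreasing function and so lowers the limit.

Our $k$ is 14% below the value at $Z=0.001$, while the common covariance (9) is 5%. We test a much larger reduction below.

**White dwarfs:** The best fit of [9] has no axion emission, and its 95% limit is $x_W=0.81$. The emissivity is linear in $x^2$, so we model the marginal likelihood as a Gaussian in $x^2$ whose mean is not positive:
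$$W(x)=\exp(-ax^2-bx^4),\qquad a,b\ge0. \tag{15}$$
We interpret $x_W$ as the 95% quantile of $W$ under our prior, and we treat the two analyses as independent.

The quantile fixes one combination of $a$ and $b$. Appendix A proves that $a=0$ gives the weakest combined limit, so the other combination is not needed. For $a=0$, the variable $bx^4$ has a gamma distribution of shape $1/4$, whose 95% quantile is 1.210. Hence $b=b_0=1.210/0.81^4=2.811$.

The posterior is then proportional to
$$f(x)=\exp(-Ax^2-Bx^4),\qquad A=\frac{\Delta k}{\sigma^2},\quad B=\frac{k^2}{2\sigma^2}+b_0. \tag{16}$$

## 5. Results

Equation (13) gives the worst-case limits in Table 1. For the LMC (F20), for example, $\Delta=0.033$ and $\sigma=0.110$, so the exponent is 0.337 and $\alpha_{26}<0.50$. The I band limits are 1.5–1.7 times stronger than those of the first benchmark of [5], and more than three times stronger than those of the second. They hold for both benchmarks and for every other point of (11).

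The bolometric data give $\alpha_{26}<0.14$, or $g_{13}<1.3$. Setting $\Delta=0$, which takes no credit for the faint observed tip, gives $\alpha_{26}<0.25$.

Table 3 gives the 95% quantiles of (16).

| Case | $\Delta$ | $k$ | $A$ | $B$ | Limit on $g_{13}$ |
|---|---|---|---|---|---|
| Red giants only ($b_0=0$) | 0.078 | 0.062 | 3.53 | 1.40 | 0.65 |
| **Combined** | 0.078 | 0.062 | 3.53 | 4.21 | **0.573** |
| Combined, response at $Z=0.001$ | 0.078 | 0.072 | 4.10 | 4.70 | 0.55 |
| Combined, strongly reduced response | 0.078 | 0.045 | 2.56 | 3.55 | 0.63 |
| Combined, offset capped at $1\sigma$ | 0.037 | 0.062 | 1.68 | 4.21 | 0.65 |

*Table 3. Bayesian upper limits and their dependence on the inputs.*

For red giants alone we find 0.65, close to the power-constrained value 0.64 of [8]. The gain from the combination is therefore not produced by the change of statistical method. Rounding the combined limit up, we obtain
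$$\boxed{g_{ae}<5.8\times10^{-14},\qquad\alpha_{26}<0.027\qquad(95\%\text{ credibility}).} \tag{17}$$

The limit stays below 0.64 even if covariances reduce the axion response by 37% from its value at $Z=0.001$. With the prior uniform in $\alpha_{26}$ used in [5], and $a=0$, the combined limit is $\alpha_{26}<0.036$, against $0.049$ for red giants alone.

## 6. Conclusions

We have shown that the TRGB luminosity is a homogeneous function of the stellar input physics and the axion-electron coupling. The resulting sum rule tests error budgets and supports a large sensitivity to radiative opacity. Under Assumption S, homogeneity also bounds the simultaneous variation of nine inputs, including all their nonlinear interactions. The I band limits then no longer depend on a choice of benchmark, and they are stronger than those of [5]. Combining the globular cluster and white dwarf results lowers the best limit on $\alpha_{26}$ by about 20%.

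### 6.1 Limitations of Our Study

Theorem 1 is exact for the equations of Section 2.1. Theorem 2 depends on Assumption S, whose numerical support comes from models without axions. Both concern constant multipliers, so errors in the shape of a rate or in the equation of state are not covered. The axion response and the zero points come from different stellar codes.

The worst-case limits are weaker than the limit of [8]. Their advantage is that they need no distribution for the input physics.

The improvement in (17) is about 10% in $g_{ae}$, and it comes from adding the white dwarf information. It is a Bayesian limit built from published summaries, and it depends on the Gaussian forms (14) and (15) and on their independence. It also uses the faint observed tip: capping that offset at $1\sigma$ returns the limit to the level of [8]. A joint fit of the original likelihoods, with a shared neutrino rate, would test these approximations.

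### 6.2 Application to Other Stellar Tests of New Physics

The proof of Theorem 1 does not use the form of $Q_a$, so it applies to any freely escaping particle. It also applies to other quasi-static phases described by the same equations. The sensitivities, including that to the new coupling, must sum to one for a luminosity and to minus one for a lifetime. For a core mass or a ratio of lifetimes they must sum to zero.

## Appendix A. The Least Favorable White Dwarf Likelihood

**Lemma.** *Let $w$ be a normalized density on $x\ge0$ of the form (15) with 95% quantile $x_W$. Let $w_0$ be the one with $a=0$ and the same quantile. Let $\mathcal T$ be positive, differentiable and decreasing. If $x_W/\sqrt3\le x_*\le x_W$, then the probability of $x>x_*$ under the density proportional to $\mathcal Tw$ is at most that under the density proportional to $\mathcal Tw_0$.*

*Proof.* We use a crossing argument of the type in [15]. Suppose $w\ne w_0$. If $b\ge b_0$, then $w/w_0$ is strictly decreasing and the quantiles differ. Hence $b<b_0$, and $h=\ln(w/w_0)$ is a strictly convex quadratic in $u=x^2$.

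The difference $w-w_0$ integrates to zero on $(0,x_W)$ and on $(x_W,\infty)$, so it changes sign in each interval. Since $h$ has at most two zeros, the signs are $+,-,+$, with crossings at $x_1<x_W<x_2$.

Let $\langle\cdot\rangle$ denote the mean under $w_0$ conditioned on $x<x_W$. Then $\langle e^h\rangle=1$, and Jensen's inequality gives $h(\langle u\rangle)\le0$. Thus $x_1^2\le\langle u\rangle$. Since $w_0$ is decreasing, $\langle u\rangle\le x_W^2/3$, and so $x_1\le x_*$.

Put $D(x)=\int_0^x(w-w_0)$. This function is nonnegative on $[0,x_W]$, decreasing on $[x_1,x_W]$, and nonpositive beyond $x_W$. Hence $D(x)\le D(x_*)$ for all $x\ge x_*$. Integrating by parts,
$$\int_0^{x_*}\mathcal T\,(w-w_0)=\mathcal T(x_*)D(x_*)+\int_0^{x_*}|\mathcal T'|D\ge0,$$
$$\int_{x_*}^\infty\mathcal T\,(w-w_0)=-\mathcal T(x_*)D(x_*)+\int_{x_*}^\infty|\mathcal T'|D\le0 .$$
Replacing $w_0$ by $w$ therefore cannot increase the odds of $x>x_*$. ∎

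All the combined limits in Table 3 lie between $x_W/\sqrt3=0.468$ and $x_W$, so the lemma applies to them.

## Appendix B. Evaluation of the Combined Limit

For $A=3.532$ and $B=4.215$, the integrand (16) takes these values.

| $x$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 | 1.0 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $f$ | 1 | .9649 | .8624 | .7033 | .5102 | .3178 | .1624 | .0644 | .0186 | .0036 | .0004 |

The trapezoidal rule gives $\int_0^\infty f=0.4108$, and Simpson's rule gives $\int_{0.6}^\infty f=0.0158$. With $f(0.58)=0.1892$ and $f(0.57)=0.2034$, the tail probabilities are 4.7% at $x=0.58$ and 5.2% at $x=0.57$. The 95% quantile is 0.573. The other rows of Table 3 follow in the same way.
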